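\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\im}{{\rm i}}
\numberwithin{equation}{section}

\begin{document}

\title{Scattering for nonlinear quantum walks\\ without dispersive estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the small data scattering theorem of Maeda, Sasaki,
Segawa, Suzuki and Suzuki for quantum walks (QWs) with a nonlinear coin, and of
their inverse scattering formula. One change of variables in the Fourier
integral for the density of the linear walk supplies all the linear estimates,
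and one induction in time treats both $l^2$ and $l^1$ data. The scattering proof
requires no regularity of the coin.
\end{abstract}

\section{Introduction}

A discrete time quantum walk (QW) on $\Z$ evolves by alternating a unitary coin
with a shift \cite{ABNVW}. Coins that depend on the state were introduced as a
model of a nonlinear optical Galton board \cite{NPR}, and they also serve to
simulate nonlinear Dirac equations \cite{LKN}. Maeda, Sasaki, Segawa, Suzuki and
Suzuki \cite{MSSSS} proved that, when the nonlinearity vanishes to high enough
order, small solutions are asymptotic to linear walks. The purpose of this paper
is to simplify the proof of their result.

We write $l^r=l^r(\Z;\C^2)$, and use $|\cdot|$ for the Euclidean norm and
$\|\cdot\|$ for the operator norm of a matrix. The linear walk is the unitary
operator $U_0=SC_0$ on $l^2$, where
\[
(Su)(x)=\begin{pmatrix}u_1(x+1)\\ u_2(x-1)\end{pmatrix},\qquad
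C_0=\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix},
\]
with $|a|^2+|b|^2=1$ and $0<|a|<1$. Given $C_N:[0,\infty)^2\to U(2)$, the
nonlinear walk uses the coin $C_0C_N(|u_1(x)|^2,|u_2(x)|^2)$ at the site $x$. Put
\[
N(z)=\bigl(C_N(|z_1|^2,|z_2|^2)-I_2\bigr)z,\qquad z\in\C^2,
\]
and let $N$ act on sequences site by site. The state $u(t)=U(t)u_0$ at time
$t\in\N_0=\{0,1,2,\dots\}$ is then determined by
\begin{equation}\label{eq:walk}
u(t+1)=U_0\bigl(u(t)+N(u(t))\bigr),\qquad u(0)=u_0.
\end{equation}
As in \cite{MSSSS}, the coupling constant has been absorbed into the size of
$u_0$.

\begin{definition}
The solution $U(t)u_0$ \emph{scatters} if
$\lim_{t\to\infty}\|U(t)u_0-U_0^tu_+\|_{l^2}=0$ for some $u_+\in l^2$. In that
case we write $W^*u_0=u_+$.
\end{definition}

Our main subject is the following theorem.

\begin{theorem}\label{thm:scat}
Suppose that $\|C_N(s_1,s_2)-I_2\|\le c_0(s_1+s_2)^m$ for all $s_1,s_2\ge0$.
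\begin{enumerate}
\item If $m=3$, there is $\delta>0$ such that $U(t)u_0$ scatters whenever
$\|u_0\|_{l^2}<\delta$.
\item If $m>3/2$, in particular if $m=2$, there is $\delta>0$ such that
$U(t)u_0$ scatters whenever $\|u_0\|_{l^1}<\delta$.
\end{enumerate}
\end{theorem}

This contains the scattering theorem of \cite{MSSSS}, which is stated for $m=3$
and $m=2$ and also assumes that $C_N$ is $C^1$ with
$\|\partial_{s_j}C_N\|\le c_0(s_1+s_2)^{m-1}$.

The proof in \cite{MSSSS} starts from the dispersive estimate with rate
$t^{-1/3}$, obtained by van der Corput's lemma (see also \cite{ST,SK}).
Interpolation, duality and the weak Young inequality turn it into homogeneous and
inhomogeneous Strichartz estimates, and a contraction argument gives part 1.
Part 2 requires in addition a stationary phase analysis near the wave fronts,
modelled on Mielke and Patz \cite{MP}, which yields decay in weak $l^4$. This is
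followed by another interpolation and a bootstrap for the decay of the $l^5$
norm. Later work on QWs with position dependent coins \cite{MSSSS2,Maeda} also
rests on dispersive estimates.

We use none of these steps. Instead we compute the space-time Fourier transform
of the density $\rho=|v|^2$ of a free wave $v$. Parseval's identity shows that
$\rho(t,x+1)-\rho(t,x)$ is square summable, which gives the estimate for part 1.
The Hausdorff--Young inequality shows that $\rho$ is $q/2$-summable for $q>4$
when the data are in $l^1$, which gives the estimate for part 2. The nonlinear
problem then reduces to a scalar recursive inequality. The Hausdorff--Young
inequality is the deepest result we quote. We do not recover the pointwise in
time decay rates of \cite{MSSSS}, which the theorem does not need.

The ingredients have well known antecedents. Squaring a Fourier integral over a
curve, changing variables and applying the Hausdorff--Young inequality is the
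restriction argument of Fefferman and Stein \cite{Fefferman} and Zygmund
\cite{Zygmund}. For its use with the Airy equation, see Masaki and Segata
\cite[Section 2]{MS}. The $L^2$ identity for $\partial_x|v|^2$ for the
Schr\"odinger equation is due to Ozawa and Tsutsumi \cite{OT}, and Planchon and
Vega \cite{PV} combined a bound of this type with conservation of mass to control
the $L^6_tL^\infty_x$ norm. The threshold $2m+1>4$ is the one that appears in
\cite{MP}. What we add is the observation that, for QWs, the elementary
inequality \eqref{eq:trig} lets both arguments run up to the inflection points of
the dispersion relation with no loss, and that the two resulting homogeneous
estimates suffice.

The same estimates also give the inverse scattering formula of \cite{MSSSS}.
Here the assumption is
\begin{equation}\label{eq:A}
C_N(s_1,s_2)=\tilde C_N(s_1^2,s_2^2),\qquad
\tilde C_N\in C^2(\R^2;U(2)),\qquad \tilde C_N(0,0)=I_2.
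\end{equation}
Since $\tilde C_N$ is bounded and $C^1$, Theorem \ref{thm:scat} applies with
$m=2$. Let $e_1,e_2$ be the standard basis of $\C^2$. For $k=1,2$ and small
$\lambda>0$, let $f_k^\lambda$ be the state supported at $x=0$ with value
$\lambda^2e_k+\lambda^3e_{3-k}$, and set
\begin{align*}
\mathcal L_k(\lambda)&=\lambda^{-10}
\bigl[(W^*-U_0^{-1}W^*U_0)f_k^\lambda\bigr](0)\in\C^2,\\
D_\lambda\mathcal L_k(\lambda)&=\lambda^{-1}
\bigl(\mathcal L_k(2\lambda)-\mathcal L_k(\lambda)\bigr).
\end{align*}
We denote by $(v\mid w)$ the matrix with columns $v$ and $w$.

\begin{theorem}[Inverse scattering]\label{thm:inv}
Under \eqref{eq:A}, as $\lambda\to+0$,
\begin{align*}
\bigl(\mathcal L_1-\lambda D_\lambda\mathcal L_1\bigm| D_\lambda\mathcal L_1\bigr)
&=\partial_1\tilde C_N(0,0)+O(\lambda^3),\\
\bigl(D_\lambda\mathcal L_2\bigm|\mathcal L_2-\lambda D_\lambda\mathcal L_2\bigr)
&=\partial_2\tilde C_N(0,0)+O(\lambda^3).
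\end{align*}
\end{theorem}

\begin{remark}
The arXiv version of \cite{MSSSS} defines the components of $\mathcal L_k$ with
$U_0^{-1}W^*U_0-W^*$. This is a sign slip: by Lemma \ref{lem:inv} below, that
order produces $-\partial_k\tilde C_N(0,0)$.
\end{remark}

Section 2 contains the linear estimates. Theorems \ref{thm:scat} and
\ref{thm:inv} are proved in Sections 3 and 4. The notation $A\lesssim B$ means
$A\le CB$, where $C$ depends only on the coin and on the exponents involved.

\section{Space-time estimates}

We begin by writing the linear walk as a sum of scalar waves. Let
$\hat f(\zeta)=\sum_xe^{-\im x\zeta}f(x)$ for $\zeta\in\T=\R/2\pi\Z$, and write
$a=|a|e^{\im\theta}$. On the Fourier side, $U_0$ is multiplication by
$\mathrm{diag}(e^{\im\zeta},e^{-\im\zeta})C_0$. This matrix is unitary, with
determinant $1$ and trace $2|a|\cos(\zeta+\theta)$. Its eigenvalues are therefore
$e^{\pm\im p(\zeta+\theta)}$, where
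\[
p(\xi)=\arccos(|a|\cos\xi)\in(0,\pi).
\]
They are distinct, so the orthogonal eigenprojections $\Pi_\pm(\zeta)$ are
continuous, and
\[
(U_0^tf)(x)=\frac1{2\pi}\sum_\pm\int_\T
e^{\im(x\zeta\pm tp(\zeta+\theta))}\,\Pi_\pm(\zeta)\hat f(\zeta)\,d\zeta .
\]
Put $\Gamma=(-\pi/2,\pi/2)$ and, for $g\in L^2(\Gamma;\C)$,
\[
Eg(t,x)=\int_\Gamma e^{\im(x\xi+tp(\xi))}g(\xi)\,d\xi,\qquad (t,x)\in\Z^2.
\]
Split $\T$ into the two arcs $\zeta=\xi-\theta+k\pi$, with $\xi\in\Gamma$ and
$k=0,1$, and use $p(\xi+\pi)=\pi-p(\xi)$. Two arcs, two signs and two components
give eight terms:
\begin{equation}\label{eq:split}
|(U_0^tf)(x)|\le\frac1{2\pi}\sum_{j=1}^8|Eg_j(\sigma_jt,x)|,\qquad
\sigma_j\in\{1,-1\}.
\end{equation}
Each $g_j(\xi)$ is a component of one of the vectors
$(\Pi_\pm\hat f)(\xi-\theta+k\pi)$. Hence
\begin{equation}\label{eq:gj}
\|g_j\|_{L^2}\le\sqrt{2\pi}\,\|f\|_{l^2},\qquad
\|g_j\|_{L^\infty}\le\|f\|_{l^1}.
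\end{equation}

In the next theorem, $l^r_tl^q_x$ denotes the $l^r$ norm in $t\in\N_0$ of the
$l^q$ norm in $x$, and $l^q_{t,x}=l^q_tl^q_x$.

\begin{theorem}\label{thm:lin}
Let $0<|a|<1$ and $4<q<\infty$. Then
\begin{align}
\|U_0^tf\|_{l^6_tl^\infty_x}&\lesssim\|f\|_{l^2},\label{eq:lin1}\\
\|U_0^tf\|_{l^q_{t,x}}&\lesssim\|f\|_{l^1}.\label{eq:lin2}
\end{align}
\end{theorem}

Both estimates come from one lemma.

\begin{lemma}\label{lem:bil}
Let $1<r\le2$ and $1/r+1/r'=1$. For $F\in L^1(\Gamma^2)$, set
\[
BF(t,x)=\iint_{\Gamma^2}e^{\im x(\xi-\eta)+\im t(p(\xi)-p(\eta))}
F(\xi,\eta)\,d\xi\,d\eta .
\]
Then
\[
\|BF\|_{l^{r'}(\Z^2)}^r\lesssim\iint_{\Gamma^2}
\frac{|F(\xi,\eta)|^r}{|\sin\xi-\sin\eta|^{r-1}}\,d\xi\,d\eta .
\]
\end{lemma}

\begin{proof}
With $\kappa=|a|(1-|a|^2)>0$, we have on $\Gamma$
\[
p''(\xi)=\frac{\kappa\cos\xi}{(1-|a|^2\cos^2\xi)^{3/2}}\ge\kappa\cos\xi>0.
\]
Consider $\Phi(\xi,\eta)=(\xi-\eta,\,p(\xi)-p(\eta))$ on
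$\Omega=\{(\xi,\eta)\in\Gamma^2:\xi\ne\eta\}$. Its Jacobian satisfies
\[
J:=|\det D\Phi|=|p'(\xi)-p'(\eta)|\ge\kappa|\sin\xi-\sin\eta|>0.
\]
For fixed $h\neq0$, the function $\eta\mapsto p(\eta+h)-p(\eta)$ is strictly
monotone on the interval $\Gamma\cap(\Gamma-h)$, because $p'$ is strictly
increasing on $\Gamma$. Thus $\Phi$ is injective. Its image lies in
$Q=(-\pi,\pi)^2$, since $0<p<\pi$. Changing variables, we get
\[
BF(t,x)=\iint_Qe^{\im(xh+t\tau)}G(h,\tau)\,dh\,d\tau,
\]
where $G\circ\Phi=F/J$ on $\Omega$ and $G=0$ outside $\Phi(\Omega)$. The
Hausdorff--Young inequality for Fourier coefficients (Parseval's identity when
$r=2$) states that $\|BF\|_{l^{r'}(\Z^2)}\le(2\pi)^{2/r'}\|G\|_{L^r(Q)}$. Since
$\|G\|_{L^r(Q)}^r=\iint_\Omega|F|^rJ^{1-r}\,d\xi\,d\eta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
By \eqref{eq:split} and \eqref{eq:gj}, it is enough to prove
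\[
\sum_{t\in\Z}\|Eg(t,\cdot)\|_{l^\infty}^6\lesssim\|g\|_{L^2}^6,\qquad
\|Eg\|_{l^q(\Z^2)}\lesssim\|g\|_{L^\infty}.
\]
Put $\rho=|Eg|^2$, so that $\rho=BF$ with
$F(\xi,\eta)=g(\xi)\overline{g(\eta)}$. For $\xi,\eta\in\Gamma$, let
$\alpha=(\xi-\eta)/2$ and $\beta=(\xi+\eta)/2$. Then
$|\alpha|+|\beta|<\pi/2$, so $\cos\beta\ge|\sin\alpha|$ and
\begin{equation}\label{eq:trig}
|\sin\xi-\sin\eta|=2|\sin\alpha|\cos\beta\ge2\sin^2\alpha
=\tfrac12\,|e^{\im(\xi-\eta)}-1|^2 .
\end{equation}

For the first estimate, note that $\nabla\rho(t,x):=\rho(t,x+1)-\rho(t,x)$ equals
$B\bigl((e^{\im(\xi-\eta)}-1)F\bigr)$. By \eqref{eq:trig}, the multiplier cancels
the denominator in Lemma \ref{lem:bil} with $r=2$. Hence
\begin{equation}\label{eq:grad}
\sum_{t\in\Z}\|\nabla\rho(t)\|_{l^2}^2\lesssim\iint_{\Gamma^2}|F|^2
=\|g\|_{L^2}^4 .
\end{equation}
For fixed $t$, Parseval's identity gives
$\|\rho(t)\|_{l^1}=2\pi\|g\|_{L^2}^2$. Telescoping and using the Cauchy--Schwarz
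inequality, we find (omitting $t$)
\[
\rho(x)^2=\sum_{y<x}\nabla\rho(y)\bigl(\rho(y+1)+\rho(y)\bigr)
\le2\|\nabla\rho\|_{l^2}\|\rho\|_{l^1}^{1/2}\|\rho\|_{l^\infty}^{1/2}.
\]
Therefore
\[
\|Eg(t,\cdot)\|_{l^\infty}^6=\|\rho(t)\|_{l^\infty}^3
\le4\|\rho(t)\|_{l^1}\|\nabla\rho(t)\|_{l^2}^2
=8\pi\|g\|_{L^2}^2\|\nabla\rho(t)\|_{l^2}^2 .
\]
Summing in $t$ and applying \eqref{eq:grad} proves the first estimate.

For the second, take $r'=q/2$, so that $0<r-1<1$. Lemma \ref{lem:bil} and the
first equality in \eqref{eq:trig} give
\[
\|Eg\|_{l^q(\Z^2)}^{2r}=\|\rho\|_{l^{r'}(\Z^2)}^r\lesssim\|g\|_{L^\infty}^{2r}
\int_\Gamma\frac{d\alpha}{|\sin\alpha|^{r-1}}
\int_\Gamma\frac{d\beta}{(\cos\beta)^{r-1}},
\]
and both integrals converge.
\end{proof}

\section{Scattering}

The two parts of Theorem \ref{thm:scat} are proved together.

\begin{proof}[Proof of Theorem \ref{thm:scat}]
Let $q=2m+1$, so that $|N(z)|\le c_0|z|^q$. Define a space $X$ of data and a
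space-time norm $Y$ by
\begin{align*}
&\text{part 1:}&X&=l^2,&
\|w\|_Y&=\max\bigl(\|w\|_{l^6_tl^\infty_x},\|w\|_{l^\infty_tl^2_x}\bigr),\\
&\text{part 2:}&X&=l^1,&\|w\|_Y&=\|w\|_{l^q_{t,x}}.
\end{align*}
In both cases there is a constant $A>0$ such that
\begin{equation}\label{eq:XY}
\|U_0^tf\|_Y\le A\|f\|_X,\qquad
\sum_{t\ge0}\|N(w(t))\|_X\le c_0\|w\|_Y^q .
\end{equation}
The first inequality follows from Theorem \ref{thm:lin} and the unitarity of
$U_0$. The second is immediate in part 2, and in part 1 it follows from
$\|N(w(t))\|_{l^2}\le c_0\|w(t)\|_{l^\infty}^6\|w(t)\|_{l^2}$.

Choose $\delta>0$ with $c_0(2A)^q\delta^{q-1}\le1$, and let
$\varepsilon=\|u_0\|_X<\delta$. Iterating \eqref{eq:walk} gives
\begin{equation}\label{eq:duh}
u(t)=U_0^tu_0+\sum_{s\ge0}\mathbf 1_{\{t>s\}}U_0^{t-s}N(u(s)).
\end{equation}
The $s$-th term of the sum is a truncated time translate of a linear walk, so its
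$Y$ norm is at most $A\|N(u(s))\|_X$. Put $y_T=\|\mathbf 1_{\{t<T\}}u\|_Y$. For
$t<T+1$, only the terms with $s<T$ contribute to \eqref{eq:duh}. The triangle
inequality and \eqref{eq:XY} thus yield
\[
y_{T+1}\le A\varepsilon+A\sum_{s<T}\|N(u(s))\|_X\le A\varepsilon+Ac_0y_T^q,
\qquad y_0=0.
\]
Since $c_0(2A\varepsilon)^q\le\varepsilon$, induction gives
$y_T\le2A\varepsilon$ for every $T$. Letting $T\to\infty$ and using \eqref{eq:XY}
and \eqref{eq:duh} again, we obtain
\begin{equation}\label{eq:bounds}
\|u\|_Y\lesssim\varepsilon,\qquad
\|u-U_0^tu_0\|_Y\le A\sum_{s\ge0}\|N(u(s))\|_X\lesssim\varepsilon^q.
\end{equation}
As $\|\cdot\|_{l^2}\le\|\cdot\|_X$ and $U_0$ is unitary, the series
\begin{equation}\label{eq:W}
u_+=u_0+\sum_{s\ge0}U_0^{-s}N(u(s))
\end{equation}
converges absolutely in $l^2$. Finally, by \eqref{eq:duh},
\[
\|u(t)-U_0^tu_+\|_{l^2}\le\sum_{s\ge t}\|N(u(s))\|_{l^2}\to0
\qquad(t\to\infty).\qedhere
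\]
\end{proof}

\section{Inverse scattering}

Throughout this section \eqref{eq:A} is in force, so \eqref{eq:bounds} and
\eqref{eq:W} hold with $X=l^1$, $q=5$ and $Y=l^5_{t,x}$. The next lemma recovers
the leading part of $N$ from $W^*$.

\begin{lemma}\label{lem:inv}
If $\varepsilon=\|f\|_{l^1}$ is small enough, then
\[
\|(W^*-U_0^{-1}W^*U_0)f-N(f)\|_{l^2}\lesssim\varepsilon^9 .
\]
\end{lemma}

\begin{proof}
Note that $\|U_0f\|_{l^1}\le\sqrt2\,\varepsilon$. Put $v(t)=U(t+1)f$ and
$w(t)=U(t)U_0f$. Formula \eqref{eq:W}, applied to $f$ and to $U_0f$, gives
\begin{equation}\label{eq:diff}
(W^*-U_0^{-1}W^*U_0)f-N(f)
=\sum_{t\ge0}U_0^{-t-1}\bigl(N(v(t))-N(w(t))\bigr).
\end{equation}
By \eqref{eq:bounds}, both $v$ and $w$ have $Y$ norm $O(\varepsilon)$, and both
lie within $O(\varepsilon^5)$ of $U_0^{t+1}f$ in $Y$. In particular $|v|,|w|\le1$
for small $\varepsilon$.

The map $N(z)=(\tilde C_N(|z_1|^4,|z_2|^4)-I_2)z$ is $C^1$ on $\C^2=\R^4$, and
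its derivative is $O(|z|^4)$ on the unit ball. Hence
$|N(v)-N(w)|\lesssim(|v|+|w|)^4|v-w|$ pointwise. By H\"older's inequality, the
$l^2$ norm of \eqref{eq:diff} is at most
\[
\sum_{t\ge0}\|N(v(t))-N(w(t))\|_{l^1}
\lesssim(\|v\|_Y+\|w\|_Y)^4\|v-w\|_Y\lesssim\varepsilon^9.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Let $M_k=\partial_k\tilde C_N(0,0)$. In $N(f_k^\lambda)(0)$, the $k$-th argument
of $\tilde C_N$ is $\lambda^8$ and the other is $\lambda^{12}$. Taylor's formula
therefore gives
\[
N(f_k^\lambda)(0)=\bigl(\lambda^8M_k+O(\lambda^{12})\bigr)
(\lambda^2e_k+\lambda^3e_{3-k}).
\]
Since $\|f_k^\lambda\|_{l^1}^9=O(\lambda^{18})$, Lemma \ref{lem:inv} implies
\[
\mathcal L_k(\lambda)=M_ke_k+\lambda M_ke_{3-k}+O(\lambda^4).
\]
Consequently
\[
D_\lambda\mathcal L_k=M_ke_{3-k}+O(\lambda^3),\qquad
\mathcal L_k-\lambda D_\lambda\mathcal L_k=M_ke_k+O(\lambda^4).
\]
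The vectors $M_ke_1$ and $M_ke_2$ are the columns of $M_k$, so the theorem is
proved.
\end{proof}

\end{document}
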